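\documentclass[10pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Ann{\operatorname{Ann}}
\def\Ass{\operatorname{Ass}}
\def\Supp{\operatorname{Supp}}
\def\Spec{\operatorname{Spec}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fP}{\mathfrak P}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}

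\begin{document}
\title{On the Optimal Exponents in the Parametric Criterion\\ for Sequentially Cohen-Macaulay Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
N. T. Cuong and D. T. Cuong proved that a module is sequentially Cohen-Macaulay if and only if a certain difference between a length and a sum of multiplicities vanishes on the squares of a good system of parameters. We determine exactly which exponents can replace $(2,\ldots,2)$. Over quotients of Cohen-Macaulay rings it is necessary and sufficient to square one parameter for each jump between consecutive positive dimensions of associated primes. The answers for arbitrary local rings and for Stanley-Reisner rings are different, and we find them too. We also bound the difference from below, sharply, in terms of the dimension of the non-sequentially Cohen-Macaulay locus.\\
{\it Keywords:} sequentially Cohen-Macaulay module, dimension filtration, good system of parameters, multiplicity, Stanley-Reisner ring.\\
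{\it AMS Classification:} 13H10, 13H15, 13C14, 13F55.
\end{abstract}

\section{Introduction}
Sequentially Cohen-Macaulay modules go back to Stanley \cite{st} in the graded case, and to Schenzel \cite{sch} and Cuong-Nhan \cite{cn} in the local case. Let $M$ be a finitely generated module of dimension $d$ over a Noetherian local ring $(R,\fm)$, with dimension filtration
$$\D:\ H^0_\fm(M)=D_0\subset D_1\subset\cdots\subset D_t=M,\qquad d_i=\dim D_i .$$
Then $M$ is sequentially Cohen-Macaulay when all the quotients $D_i/D_{i-1}$ are Cohen-Macaulay. For a good system of parameters $\un x=(x_1,\ldots,x_d)$, N.~T.~Cuong and D.~T.~Cuong \cite{cc} introduced the non-negative integer
$$I_{\D,M}(\un x)=\ell(M/\un xM)-\ell(D_0)-\sum_{i=1}^te(x_1,\ldots,x_{d_i};D_i).$$
Their main theorem says that $M$ is sequentially Cohen-Macaulay if and only if $I_{\D,M}(x_1^2,\ldots,x_d^2)=0$, and they showed by examples that $I_{\D,M}(\un x)=0$ is not enough. Later Cuong, Cuong and Truong \cite{cct} proved that, over a quotient of a Cohen-Macaulay ring, the order of growth of $I_{\D,M}(x_1^{n_1},\ldots,x_d^{n_d})$ is the dimension of the non-sequentially Cohen-Macaulay locus. Other characterizations use parametric decompositions \cite{ct}, Hilbert coefficients \cite{cgt} or generic initial modules \cite{cds}. As far as we know, the squares in the original criterion have not been reduced, except in the situation of Goto's earlier theorem on approximately Cohen-Macaulay rings \cite{g}, where $(d_1,d_2)=(d-1,d)$ and only $x_d$ is squared. So one is led to ask: for which $\un n=(n_1,\ldots,n_d)$ does the single equality $I_{\D,M}(x_1^{n_1},\ldots,x_d^{n_d})=0$ force $M$ to be sequentially Cohen-Macaulay?

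We answer this question completely. Put $d_0=0$ and divide the indices into the blocks $B_i=\{d_{i-1}+1,\ldots,d_i\}$. For fixed $d_1<\cdots<d_t$, the exponents which always work are exactly the following (Theorems \ref{exponents} and \ref{sr}).
\begin{itemize}
\item Over quotients of Cohen-Macaulay rings: each of $B_2,\ldots,B_t$ contains an index $j$ with $n_j\geq2$.
\item Over arbitrary Noetherian local rings: $n_j\geq 2$ for all $j>d_1$.
\item For Stanley-Reisner rings: each $B_i$ with $d_{i-1}\geq2$ contains an index $j$ with $n_j\geq 2$.
\end{itemize}
In the first case $t-1$ squares replace $d$ squares. For instance, one square suffices whenever the associated primes have only two positive dimensions, however large $d$ is. Behind this is a criterion in which no powers are taken (Theorem \ref{main}): the test $I_{\D,M}(\un x)=0$ can fail only if one of the blocks of $\un x$ is part of a minimal generating set of a certain ideal.

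In Section 2 we show that the vanishing of $I_{\D,M}$ localizes and is stable under small changes of the parameters. Section 3 contains the main theorems and the examples which show that they are optimal. In Section 4 we strengthen the positivity of $I_{\D,M}$ to a sharp lower bound. The last section treats Stanley-Reisner rings. Results of \cite{cc} are quoted with the numbering of its 2005 arXiv version.

\section{Good systems of parameters}
In what follows $(R,\fm,k)$ is a Noetherian local ring and $M$ is a finitely generated $R$-module of dimension $d>0$. We call a non-zero module $C$ {\it unmixed} if $\dim R/\fp=\dim C$ for all $\fp\in\Ass C$. We write $\un x(\un n)=(x_1^{n_1},\ldots,x_d^{n_d})$.

\begin{definition}[\cite{cc}]
A filtration $\F: M_0\subset M_1\subset\cdots\subset M_t=M$ {\it satisfies the dimension condition} if the dimensions of the $M_i$ increase strictly. After inserting or deleting a zero term we may, and always will, assume $\dim M_0\leq0<\dim M_1$. Put $d_0=0$ and $d_i=\dim M_i$ for $i\geq1$. We call $(d_1,\ldots,d_t)$ the {\it type} of $\F$ and $B_i=\{d_{i-1}+1,\ldots,d_i\}$ its {\it blocks}. A system of parameters $\un x$ is {\it good} with respect to $\F$ if $M_i\cap(x_{d_i+1},\ldots,x_d)M=0$ for all $i$. In this case
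$$I_{\F,M}(\un x)=\ell(M/\un xM)-\ell(M_0)-\sum_{i=1}^te(x_1,\ldots,x_{d_i};M_i).$$
\end{definition}

The {\it dimension filtration} $\D$ is the unique such filtration in which every $D_i/D_{i-1}$ is unmixed; $D_i$ is the largest submodule of dimension at most $d_i$ (see \cite{sch}). The type of $M$ and the good systems of parameters of $M$ are those of $\D$.

\begin{definition}
A {\it good chain} for $\F$ is a chain of ideals $\fa_0\supseteq\fa_1\supseteq\cdots\supseteq\fa_t$ such that $M_i\cap\fa_iM=0$ for $0\leq i\leq t$. A system of parameters $\un x$ is {\it adapted} to the chain if $x_j\in\fa_{i-1}$ for all $j\in B_i$ and $1\leq i\leq t$.
\end{definition}

\begin{remark}\label{chains}
i) An adapted system is good. Conversely, if $\un x$ is good, then $\fa_i=(x_{d_i+1},\ldots,x_d)$ is a good chain, and every $\un x(\un n)$ is adapted to it.\\
ii) A reduced primary decomposition $0=\bigcap N(\fp)$ in $M$ gives the good chain $\fa_i=\Ann\big(M/\bigcap_{\dim R/\fp\leq d_i}N(\fp)\big)$ for $\D$. This is the construction of \cite[Lemma 2.4]{cc}.\\
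iii) If $M$ has no embedded primes, then $\fa_i=\Ann D_i$ is a good chain for $\D$. Indeed, for $\fp\in\Ass D_i$ we have $M_\fp=(D_i)_\fp$, so $\fa_iM_\fp=0$. Every good system of parameters is adapted to this chain.\\
iv) Passing to $M/M_0$ and the filtration $(M_i/M_0)$ preserves good chains, good systems and the number $I_{\F,M}(\un x)$. This holds because $M_i\cap(\fa_iM+M_0)=M_0$ and $M_0\cap\un xM=0$.
\end{remark}

For localization we need a looser setting. Let $\un x=(x_1,\ldots,x_s)$ be any sequence in $\fm$ with $\ell(M/\un xM)<\infty$; here $M$ may have any dimension at most $s$. A {\it flag} for $\un x$ is a chain $\cL: L_0\subseteq\cdots\subseteq L_s=M$ with $L_j\cap(x_{j+1},\ldots,x_s)M=0$ for all $j$. Then $L_j$ embeds in $M/(x_{j+1},\ldots,x_s)M$, so we can define
$$I_\cL(\un x)=\ell(M/\un xM)-\sum_{j=0}^se(x_1,\ldots,x_j;L_j).$$
Here $e$ is the Euler characteristic of the Koszul complex. The term with $j=0$ is $\ell(L_0)$, and the $j$-th term is zero if $\dim L_j<j$. If $\un x$ is good with respect to $\F$, then setting $L_j=M_i$ for $d_i\leq j<d_{i+1}$ and $L_d=M$ gives a flag with $I_\cL(\un x)=I_{\F,M}(\un x)$.

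The next lemma is a form of the associative law for multiplicities. A related localization argument appears in \cite[Section 5]{cct}.

\begin{lemma}\label{local}
Let $\cL$ be a flag for $\un x$, and let $1\leq r\leq s$ satisfy $L_0=\cdots=L_{r-1}$. Put $\un x'=(x_1,\ldots,x_r)$, $\un x''=(x_{r+1},\ldots,x_s)$, $Q=M/(L_0+\un x''M)$ and $\Lambda=\{\fp\in\Supp Q:\dim R/\fp=r\}$. For $\fp\in\Lambda$ the chain $\cL_\fp:(L_r)_\fp\subseteq\cdots\subseteq(L_s)_\fp$ is a flag for $\un x''$ on $M_\fp$, and
$$I_\cL(\un x)=\big(\ell(Q/\un x'Q)-e(\un x';Q)\big)+\sum_{\fp\in\Lambda}I_{\cL_\fp}(\un x'')\,e(\un x';R/\fp).$$
All terms are non-negative. In particular, $I_\cL(\un x)=0$ if and only if $Q$ is zero or Cohen-Macaulay of dimension $r$, and $I_{\cL_\fp}(\un x'')=0$ for all $\fp\in\Lambda$.
\end{lemma}
\begin{proof}
We have $\dim Q\leq r$ and $\ell(L_0)<\infty$. Hence $M_\fp/\un x''M_\fp=Q_\fp$ has finite length for $\fp\in\Lambda$, and $\cL_\fp$ is a flag. Since $L_0\cap\un xM=0$, we have $\ell(M/\un xM)=\ell(L_0)+\ell(Q/\un x'Q)$. Moreover
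$$e(\un x';Q)=\sum_{\fp\in\Lambda}\ell(M_\fp/\un x''M_\fp)\,e(\un x';R/\fp).$$
For $0<j<r$ we have $e(x_1,\ldots,x_j;L_j)=0$. For $j\geq r$ the Koszul homology modules $H_q=H_q(x_{r+1},\ldots,x_j;L_j)$ are killed by $\un x''$, so the $r$-dimensional primes in their supports lie in $\Lambda$. Thus
$$e(x_1,\ldots,x_j;L_j)=\sum_q(-1)^qe(\un x';H_q)=\sum_{\fp\in\Lambda}e(x_{r+1},\ldots,x_j;(L_j)_\fp)\,e(\un x';R/\fp).$$
The formula follows. It always applies with $r=1$, and $I_\cL=0$ when $s=0$. So $I_\cL\geq0$ by induction on $s$. The last assertion follows because $e(\un x';R/\fp)>0$.
\end{proof}

The conditions in the last sentence of the lemma do not involve $\un x'$. Taking $r=d_1$, we see that the first block is irrelevant.

\begin{corollary}\label{first}
Let $\un x,\un y$ be good with respect to $\F$, with $x_j=y_j$ for $j>d_1$. Then $I_{\F,M}(\un x)=0$ if and only if $I_{\F,M}(\un y)=0$.
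\end{corollary}

(In particular, the value recorded in \cite[Example 3.13(1)]{cc} for $n_1\geq2$, $n_2=1$ should be $0$. This does not affect the conclusion drawn there.)

By adjoining variables to the first block we can move the other blocks as well.

\begin{proposition}\label{rigid}
Let $\un x,\un y$ be systems of parameters adapted to a good chain $(\fa_i)$ for $\F$. Assume $x_j-y_j\in\fm\fa_{i-1}$ for all $j\in B_i$ and $2\leq i\leq t$. Then $I_{\F,M}(\un x)=0$ if and only if $I_{\F,M}(\un y)=0$.
\end{proposition}
\begin{proof}
By Remark \ref{chains}(iv) we may assume $M_0=0$. Let $\fm=(a_1,\ldots,a_r)$. For $j\in B_i$ with $i\geq2$, write $y_j=x_j+\sum_la_lb_{jl}$ with $b_{jl}\in\fa_{i-1}$. Put
$$S=R[T_1,\ldots,T_r]_{(\fm,\un T)},\qquad M'=M\otimes_RS,\qquad X_j=x_j+\sum_lT_lb_{jl}\quad(j>d_1).$$
The filtration $\F'=(M_i\otimes S)$ of $M'$ has type $(r+d_1,\ldots,r+d_t)$. Consider
\[\begin{aligned}
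\un z&=(T_1,\ldots,T_r,\ x_1,\ldots,x_{d_1},\ X_{d_1+1},\ldots,X_d),\\
\un w&=(T_1-a_1,\ldots,T_r-a_r,\ y_1,\ldots,y_{d_1},\ X_{d_1+1},\ldots,X_d).
\end{aligned}\]
We have $M'/\un zM'=M/\un xM$ and $M'/\un wM'=M/\un yM$, so both are systems of parameters. Both are good with respect to $\F'$, since for $i\geq1$
$$(M_i\otimes S)\cap(X_{d_i+1},\ldots,X_d)M'\subseteq(M_i\cap\fa_iM)\otimes S=0.$$
The sequences $\un T$ and $\un T-\un a$ are regular on each $M_i\otimes S$, $i\geq 1$, with quotient $M_i$. Hence $I_{\F',M'}(\un z)=I_{\F,M}(\un x)$ and $I_{\F',M'}(\un w)=I_{\F,M}(\un y)$. As $\un z$ and $\un w$ differ only in the first block, Corollary \ref{first} applies.
\end{proof}

\section{Sequentially Cohen-Macaulay modules}
We begin with two lemmas. The first is in the spirit of Koll\'ar's generalization of Hironaka's lemma \cite{ko}, and its last step is a standard argument, used for example in \cite[Section 4]{cgt}. We include a proof of the form that we need.

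\begin{lemma}\label{lift}
Let $R$ be a quotient of a Gorenstein local ring and $C$ an unmixed module of dimension $s\geq2$. Let $z_1,\ldots,z_{s-2}$ be part of a system of parameters of $C$, and put $\ov C=C/(z_1,\ldots,z_{s-2})C$. Assume that $H^1_\fm(\ov C)=0$, and that $C_\fq$ is Cohen-Macaulay for every $\fq\in\Supp\ov C$ with $\dim R/\fq=2$. Then $C$ is Cohen-Macaulay.
\end{lemma}
\begin{proof}
The module $\ov C/H^0_\fm(\ov C)$ is Cohen-Macaulay of dimension $2$. This settles the case $s=2$. It also shows that every submodule of $\ov C$ of dimension at most $1$ has finite length.

Let $s\geq3$ and use induction. The element $z_1$ is regular on $C$. Put $C'=C/z_1C$, let $U$ be its largest submodule of dimension less than $s-1$, and put $E=C'/U$. Reduction modulo $z_2,\ldots,z_{s-2}$ gives an exact sequence
$$\ov U\longrightarrow\ov C\longrightarrow\ov E\longrightarrow0.$$
For $\fq$ as in the statement, $C_\fq$ has dimension $s-2$ because $R$ is catenary. So $C'_\fq$ is Cohen-Macaulay of dimension $s-3$. Every associated prime of $C'$ inside $\fq$ therefore has dimension $s-1$, and $U_\fq=0$. Hence $\dim\ov U\leq1$, the image of $\ov U$ in $\ov C$ has finite length, and $H^1_\fm(\ov E)=0$. Since also $E_\fq=C'_\fq$, the induction hypothesis shows that $E$ is Cohen-Macaulay. Then $z_2,\ldots,z_{s-2}$ is regular on $E$, so $\ov U\to\ov C$ is injective. Thus $\ov U$ has finite length and $\dim U\leq s-3$.

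Suppose $U\neq0$, and localize at a minimal prime $\fp$ of $U$. Then $C_\fp$ is unmixed of dimension $h\geq3$, and $E_\fp$ is zero or Cohen-Macaulay of dimension $h-1\geq2$. So $H^0_{\fp}(C'_\fp)=U_\fp$ and $H^1_{\fp}(C'_\fp)=0$, and we get an exact sequence
$$0\longrightarrow U_\fp\longrightarrow H^1_{\fp}(C_\fp)\stackrel{z_1}\longrightarrow H^1_{\fp}(C_\fp)\longrightarrow0.$$
By local duality $H^1_\fp(C_\fp)$ has finite length, because $C_\fp$ has no associated prime of dimension one. It is therefore zero by Nakayama's lemma, a contradiction. So $C/z_1C=E$, and $C$ is Cohen-Macaulay.
\end{proof}

The second lemma shows that one square controls the top quotient, whatever happens below it.

\begin{lemma}\label{key}
Let $R$ be a quotient of a Gorenstein local ring, and let $\cL$ be a flag for $\un x=(x_1,\ldots,x_s)$, $s\geq 1$, with $I_\cL(\un x)=0$. Assume that $C=M/L_{s-1}$ is unmixed of dimension $s$, and that $x_s=z^2$ with $zL_{s-1}=0$. Then $C$ is Cohen-Macaulay.
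\end{lemma}
\begin{proof}
We use induction on $s$, the case $s=1$ being clear. Let $s\geq2$ and apply Lemma \ref{local} with $r=1$. It shows that $Q=M/(L_0+(x_2,\ldots,x_s)M)$ satisfies $H^0_\fm(Q)=0$. It also shows that $I_{\cL_\fp}(x_2,\ldots,x_s)=0$ for every non-maximal prime $\fp$ in $\Supp C/(x_2,\ldots,x_s)C$. For such $\fp$ the module $C_\fp$ is unmixed of dimension $s-1$, so it is Cohen-Macaulay by induction, and $x_2,\ldots,x_s$ is regular on it. Put
$$\ov C=C/(x_2,\ldots,x_{s-1})C,\qquad N=M/(L_0+(x_2,\ldots,x_{s-1})M).$$
By what we have just seen, $0:_{\ov C}x_s$ has finite length.

Since $zL_{s-1}=0$, multiplication by $z$ on $M$ induces a map $\psi:\ov C\to N$. Put $\varphi=z\psi$. Its image is $x_sN$ and its cokernel is $Q$. Its composite with the projection $N\to\ov C$ is multiplication by $x_s$, so $\ker\varphi$ has finite length. Together with $H^0_\fm(Q)=0$ this shows that
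$$H^1_\fm(\varphi):\ H^1_\fm(\ov C)\simeq H^1_\fm(x_sN)\longrightarrow H^1_\fm(N)$$
is injective. But $H^1_\fm(\varphi)=H^1_\fm(\psi)\circ z$. So $z\in\fm$ acts injectively on the $\fm$-torsion module $H^1_\fm(\ov C)$, and therefore $H^1_\fm(\ov C)=0$.

Finally, a two-dimensional prime $\fq\in\Supp\ov C$ is contained in a one-dimensional prime $\fp$ containing $x_s$. Then $C_\fq$ is a localization of the Cohen-Macaulay module $C_\fp$. Lemma \ref{lift} completes the proof.
\end{proof}

Consider the following condition on $M$.
\begin{itemize}
\item[(U)] The completions of $D_1/D_0,\ldots,D_t/D_{t-1}$ are unmixed.
\end{itemize}
It says that the dimension filtration commutes with completion. It holds for every sequentially Cohen-Macaulay module. It also holds for every module over a quotient of a Cohen-Macaulay ring, by \cite[Theorem 2.1.15]{bh} and \cite[Theorem 23.2]{ma}.

\begin{theorem}\label{main}
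Let $\un x$ be a system of parameters of $M$ adapted to a good chain $(\fa_i)$ for $\D$. Assume that, for each $i=2,\ldots,t$, the classes of the $x_j$ with $j\in B_i$ are linearly dependent in the $k$-vector space $\fa_{i-1}/(\fm\fa_{i-1}+\fa_i)$. Then the following are equivalent.
\begin{itemize}
\item[i)] $M$ is sequentially Cohen-Macaulay.
\item[ii)] $M$ satisfies \textup{(U)} and $I_{\D,M}(\un x)=0$.
\end{itemize}
\end{theorem}
\begin{proof}
For $t=1$ this is Lemma \ref{local} with $r=d$. Let $t\geq2$ and use induction on $t$. Put $C=M/D_{t-1}$. The module $D_{t-1}$, the chain $\fa_0\supseteq\cdots\supseteq\fa_{t-1}$ and the system $(x_1,\ldots,x_{d_{t-1}})$ satisfy the hypotheses of the theorem. If $C$ is Cohen-Macaulay, then $\un x$ is regular on $C$, so $\ell(M/\un xM)=e(\un x;M)+\ell(D_{t-1}/\un xD_{t-1})$. That is,
$$I_{\D,M}(\un x)=I_{\D,D_{t-1}}(x_1,\ldots,x_{d_{t-1}}).$$
It therefore suffices to show that (ii) implies that $C$ is Cohen-Macaulay. By (U) we may assume that $R$ is complete.

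After reordering the last block, we have a relation $\sum_{j\in B_t}c_jx_j-w\in\fm\fa_{t-1}$ with $c_d$ a unit and $w\in\fa_t\subseteq\Ann M$. Replace $x_d$ by this element. The system remains adapted, and it generates the same ideal modulo $\Ann M$, so $I_{\D,M}(\un x)$ is unchanged. We may thus assume $x_d\in\fm\fa_{t-1}$. Then $x_d-x_d^2\in\fm\fa_{t-1}$, and Proposition \ref{rigid} gives
$$I_{\D,M}(x_1,\ldots,x_{d-1},x_d^2)=0.$$
Since $x_dD_{t-1}=0$, Lemma \ref{key} with $z=x_d$ shows that $C$ is Cohen-Macaulay.
\end{proof}

Without (U), and for an arbitrary filtration, we need a stronger hypothesis. Here we use the theorem of Cuong and Cuong \cite[Theorem 3.9]{cc}: if $\un x$ is good with respect to $\F$ and $I_{\F,M}(x_1^2,\ldots,x_d^2)=0$, then $M$ is sequentially Cohen-Macaulay.

\begin{proposition}\label{general}
Let $\un x$ be adapted to a good chain $(\fa_i)$ for $\F$, with $x_j\in\fm\fa_{i-1}$ for all $j\in B_i$ and $2\leq i\leq t$. If $I_{\F,M}(\un x)=0$, then $M$ is sequentially Cohen-Macaulay.
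\end{proposition}
\begin{proof}
Proposition \ref{rigid} gives $I_{\F,M}(x_1^2,\ldots,x_d^2)=0$.
\end{proof}

We can now answer the question of the Introduction.

\begin{theorem}\label{exponents}
Fix a type $0<d_1<\cdots<d_t=d$ and positive integers $\un n=(n_1,\ldots,n_d)$. Consider the assertion
\begin{itemize}
\item[$(*)$] for every module $M$ of this type and every good system of parameters $\un x$ of $M$, the module $M$ is sequentially Cohen-Macaulay if and only if $I_{\D,M}(\un x(\un n))=0$.
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[i)] $(*)$ is true over all quotients of Cohen-Macaulay local rings if and only if each of $B_2,\ldots,B_t$ contains an index $j$ with $n_j\geq2$.
\item[ii)] $(*)$ is true over all Noetherian local rings if and only if $n_j\geq2$ for all $j>d_1$. In this case $I_{\F,M}(\un x(\un n))=0$ implies that $M$ is sequentially Cohen-Macaulay for any filtration $\F$ of the given type and any $\un x$ which is good with respect to $\F$.
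\end{itemize}
\end{theorem}
\begin{proof}
Use the chain $\fa_i=(x_{d_i+1},\ldots,x_d)$ of Remark \ref{chains}(i). If $j\in B_i$ and $n_j\geq2$, then $x_j^{n_j}\in\fm\fa_{i-1}$. So the conditions are sufficient by Theorem \ref{main} and Proposition \ref{general}, applied to $\un x(\un n)$. They are necessary by the next two examples.
\end{proof}

In both examples $A=k[[X_1,\ldots,X_d]]$ and $A_l=A/(X_j:j>d_l)$. We fix $i$ with $1\leq i<t$ and put $s=d_i$, $s'=d_{i+1}$. Dimension filtrations, goodness and the number $I_{\D,M}$ are compatible with direct sums, and a summand $A_l$ contributes $0$ to $I_{\D,M}$.

\begin{example}\label{ex1}
Assume $n_j=1$ for all $j\in B_{i+1}$. Let $P=(X_{s+1},\ldots,X_{s'})A_{i+1}$ and $v=(X_1,X_{s+1})\in A_{i+1}^2$. Put
$$L=A_{i+1}^2/Pv,\qquad M=L\oplus\bigoplus_{l\neq i,i+1}A_l.$$
The submodule $D=A_{i+1}v/Pv$ of $L$ is isomorphic to $A_i$. The quotient $L/D$ is isomorphic to the ideal $(X_1,X_{s+1})A_{i+1}$, which is unmixed of dimension $s'$ and has depth $s'-1$. So $M$ has the given type and is not sequentially Cohen-Macaulay. Since $X_1$ is regular modulo $P$, we have $D\cap PL=0$, and $\un X$ is good. As $L/PL=A_i^2$,
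$$I_{\D,M}(\un X(\un n))=2n_1\cdots n_s-n_1\cdots n_{s'}-n_1\cdots n_s=0.$$
\end{example}

\begin{example}\label{ex2}
Assume only that $n_j=1$ for one $j\in B_{i+1}$. By Nagata \cite[Appendix, Example 2]{na} there is a regular semilocal domain $B$, containing a field $k$, with exactly two maximal ideals $\fn_1,\fn_2$, of heights $s'$ and $1$, both with residue field $k$. By the Chinese remainder theorem, choose $b_1,\ldots,b_{s'}\in\fn_1\cap\fn_2$ which form a regular system of parameters of $B_{\fn_1}$ and each of which generates $\fn_2B_{\fn_2}$. Put $b_h=0$ for $h>s'$. Let $B'=B\times_kA_i$ be the fibre product formed with $B\to B/\fn_2$, and put
$$M=B'\times\prod_{l\neq i,i+1}A_l,\qquad R=k+J,$$
where $J$ is the Jacobson radical of the Noetherian semilocal ring $M$. Then $M$ is finite over $R$, so $R$ is a Noetherian local ring by the Eakin-Nagata theorem. Let $x_h\in R$ have component $(b_h,X_h)$ in $B'$ and component $X_h$ in each $A_l$.

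Let $\fn$ be the maximal ideal of $A_i$. The $R$-module $B'$ has the submodule $0\times\fn$, which is unmixed of dimension $s$, and the quotient $B$ is unmixed of dimension $s'\geq 2$. So $M$ has the given type. It is not sequentially Cohen-Macaulay, because $H^1_\fm(B)\supseteq H^1_{\fn_2}(B)\neq0$. The ideal $(x_{s+1},\ldots,x_d)B'$ lies in $B\times0$, so $\un x$ is good.

The ring $B'$ has two localizations at maximal ideals, namely $B_{\fn_1}$ and $B_{\fn_2}\times_kA_i$. The quotient of the second by $x_j$ is $A_i$. Hence
$$\ell(B'/\un x(\un n)B')=n_1\cdots n_{s'}+n_1\cdots n_s.$$
The two terms on the right are the multiplicities of $B'$ and $0\times\fn$. Thus $I_{\D,M}(\un x(\un n))=0$.
\end{example}

Theorem \ref{main} also applies to parameters which are not powers.

\begin{corollary}
Assume that $M$ has no embedded primes. There is an integer $N$ such that, for every good system of parameters $\un x$ contained in $\fm^N$, the module $M$ is sequentially Cohen-Macaulay if and only if $I_{\D,M}(\un x)=0$. If $M$ satisfies \textup{(U)}, it is enough that one parameter from each of $B_2,\ldots,B_t$ lies in $\fm^N$.
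\end{corollary}
\begin{proof}
By the Artin-Rees lemma, choose $N$ with $\fm^N\cap\Ann D_i\subseteq\fm\Ann D_i$ for all $i$. Apply Remark \ref{chains}(iii), Theorem \ref{main} and Proposition \ref{general}.
\end{proof}

\begin{remark}
i) In Theorem \ref{exponents}(i) the dimension filtration cannot be replaced by an arbitrary one. Let $A=k[[X_1,\ldots,X_4]]$ and $\ov A=A/(X_4)$, and let $K$ be the kernel of the map $(X_2,X_3):\ov A^2\to\ov A/(X_1)$. Then $K$ has rank $2$ and depth $2$, and is free on the punctured spectrum. So $\ov A^2/X_3K$ is unmixed of dimension $2$ and has depth $1$, and $M=A\oplus\ov A^2/X_3K$ is not sequentially Cohen-Macaulay. Since $X_3$ is regular on $\ov A^2/K$, the system $\un X$ is good with respect to $\F:0\subset K/X_3K\subset M$. However, $I_{\F,M}(X_1,X_2,X_3,X_4^2)=4-2-2=0$.\\
ii) When $M$ has embedded primes, the ideals $\Ann D_i$ need not form a good chain. We do not know whether they can still be used in Theorem \ref{main} for good systems of parameters.
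\end{remark}

\section{A lower bound}
In this section $R$ is a quotient of a Cohen-Macaulay ring, and $V_M$ is the set of primes $\fp$ for which $M_\fp$ is not sequentially Cohen-Macaulay. It is the union of the non-Cohen-Macaulay loci of the modules $D_i/D_{i-1}$ \cite[Lemma 5.1]{cct}. We bound $I_{\D,M}$ from below in terms of $\dim V_M$. The idea is to deform the parameters so that they vanish at many points of $V_M$, and to apply Theorem \ref{main} at each point.

\begin{lemma}\label{curves}
Let $R$ be complete with $k$ algebraically closed, and let $\fp$ be a prime with $\dim R/\fp=p$. Let $n\geq1$, $N=\binom{n+p-1}{p}$ and $S=R[[T]]$. There are distinct primes $\fP_1,\ldots,\fP_N$ of $S$ containing $\fp$ such that each $S/\fP_\nu$ is a discrete valuation ring with uniformizer $T$, and
$$\fm^n\subseteq TS+(\fP_1\cap\cdots\cap\fP_N).$$
\end{lemma}
\begin{proof}
We may assume $\fp=0$. Let $E=R[u,\fm u^{-1}]$ be the extended Rees algebra, so that $G=E/uE$ is the associated graded ring of $R$. It is finite over a polynomial subring generated by $p$ linear forms. So we can choose closed points $\xi_1,\ldots,\xi_N$ of $\Spec G$ for which the evaluation map $\bigoplus_{j<n}G_j\to k^N$ is surjective.

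The element $u$ is regular in the completion of $E$ at $\xi_\nu$. This completion therefore has a quotient which is a one-dimensional domain with $u\neq0$. Its normalization $V_\nu$ is a complete discrete valuation ring with residue field $k$. After adjoining roots of uniformizers we may assume that $u$ has the same order $e\geq1$ in all $V_\nu$. Choose uniformizers $\tau_\nu$ with $u/\tau_\nu^e\equiv1\pmod{\tau_\nu}$.

Put $V=\prod V_\nu$ and $\tau=(\tau_\nu)$, and map $S$ to $V$ by $T\mapsto\tau$. As $\fm\subseteq uE$, we have $\fm V\subseteq\tau^eV$ and $V/(\fm,T)V=k^N$. So $V$ is finite over $S$ and each map $S\to V_\nu$ is surjective. Let $\fP_\nu$ be its kernel, and let $O$ be the image of $S$ in $V$.

For $f\in\fm^j$ with $j<n$, the image of $fT^{e(n-1-j)}$ is $\tau^{e(n-1)}(u/\tau^e)^j(fu^{-j})$. The residue of $fu^{-j}$ in $k^N$ is the vector of values at the $\xi_\nu$ of the class of $f$ in $G_j$. By Nakayama's lemma these images generate the $S$-module $\tau^{e(n-1)}V$. Hence $\tau^{e(n-1)}V\subseteq O$. It follows that the $\fP_\nu$ are distinct, and that $\fm^n$ maps into $\tau^{en}V\subseteq\tau O$.
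\end{proof}

\begin{theorem}\label{bound}
Assume that $M$ is not sequentially Cohen-Macaulay, and let $p=\dim V_M$ and $n\geq1$. Let $\un x$ be adapted to a good chain $(\fa_i)$ for $\D$, with $x_j\in\fm^n$ for $j\in B_1$ and $x_j\in\fm^n\fa_{i-1}$ for $j\in B_i$, $i\geq2$. Then
$$I_{\D,M}(\un x)\geq\binom{n+p-1}{p}.$$
In particular, every good system of parameters $\un y$ of $M$ satisfies
$$I_{\D,M}(y_1^n,\ldots,y_{d_1}^n,y_{d_1+1}^{n+1},\ldots,y_d^{n+1})\geq\binom{n+p-1}{p}.$$
\end{theorem}
\begin{proof}
We may assume $D_0=0$. Put $C_i=D_i/D_{i-1}$, and choose $\fp$ with $\dim R/\fp=p$ at which some $C_i$ is not Cohen-Macaulay.

We first reduce to the situation of Lemma \ref{curves}. Write $\widehat R$ as a quotient of a complete regular local ring $A$. Take a flat local extension $A\to A'$ with $A'$ complete, $\fm_AA'=\fm_{A'}$ and algebraically closed residue field \cite[$0_{\rm III}$.10.3.1]{ega}, and put $R'=\widehat R\otimes_AA'$. The extension $R\to R'$ preserves lengths, multiplicities and good chains. The modules $C_i\otimes R'$ are unmixed, by (U) and because $A\to A'$ has Cohen-Macaulay fibres. One of them is not Cohen-Macaulay at a $p$-dimensional minimal prime of $\fp R'$. So we may assume $R=R'$.

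Take $\fP_1,\ldots,\fP_N\subset S=R[[T]]$ as in Lemma \ref{curves}, and let $\fc$ be their intersection. There are elements $X_j\equiv x_j\pmod T$ with $X_j\in\fc$ for $j\in B_1$ and $X_j\in\fc\fa_{i-1}$ for $j\in B_i$, $i\geq2$. Let a prime on a module denote extension to $S$. As in Proposition \ref{rigid}, $(T,\un X)$ is a system of parameters of $M'$ which is good with respect to $(D_i')$, and its flag $\cL$ satisfies $I_\cL(T,\un X)=I_{\D,M}(\un x)$. Lemma \ref{local} with $r=1$ gives
$$I_{\D,M}(\un x)\geq\sum_{\nu=1}^NI_{\cL_{\fP_\nu}}(\un X).$$
It remains to show that each term is positive. Fix $\fP=\fP_\nu$.

Let $i_1<\cdots<i_q$ be the indices with $(C_i')_\fP\neq0$. For these indices $(C_i')_\fP$ is unmixed of dimension $d_i$. So $0\subset(D'_{i_1})_\fP\subset\cdots\subset(D'_{i_q})_\fP=M'_\fP$ is the dimension filtration of $M'_\fP$. This module is not sequentially Cohen-Macaulay, since $\fp S\subseteq\fP$. It is killed by the $X_j$ with $j>d_{i_q}$. Hence $I_{\cL_\fP}(\un X)=I_{\D,M'_\fP}(X_1,\ldots,X_{d_{i_q}})$.

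This last system of parameters is adapted to the good chain $S_\fP\supseteq\fa_{i_1}S_\fP\supseteq\cdots\supseteq\fa_{i_q}S_\fP$, and $X_j\in\fP\fa_{i_h}$ whenever $j>d_{i_h}$. As $S_\fP$ is a quotient of a regular ring, Theorem \ref{main} gives $I_{\cL_\fP}(\un X)>0$. The last assertion follows from Remark \ref{chains}(i).
\end{proof}

\begin{example}
The first inequality is attained for all $n$ and $p$. Let $\mu_1,\ldots,\mu_c$, with $c\geq2$, be the monomials of degree $n$ in $Y_1,\ldots,Y_p$, padded with zeros if necessary. Put
$$R=k[[Y_1,\ldots,Y_p,Z_1,\ldots,Z_c]],\qquad M=R^c/R\cdot(Z_1,\ldots,Z_c).$$
Then $M$ is torsion-free and $V_M=V(\un Z)$ has dimension $p$. Take $\un x=(Y_1^n,\ldots,Y_p^n,Z_1^n+\mu_1,\ldots,Z_c^n+\mu_c)$. The only higher Koszul homology of $\un x$ on $M$ is $H_1=0:_{R/(\un x)}(\un Z)$. Since $R/(\un x)$ is Gorenstein,
$$I_{\D,M}(\un x)=\ell(H_1)=\ell\big(R/(\un x,\un Z)\big)=\ell\big(k[[\un Y]]/(\un Y)^n\big)=\binom{n+p-1}p.$$
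\end{example}

\section{Stanley-Reisner rings}
Let $\Delta$ be a simplicial complex and $k[\Delta]$ its Stanley-Reisner ring over a field $k$. We use the same letter for a vertex and its variable, and we apply the preceding results at the homogeneous maximal ideal. The type $(d_1,\ldots,d_t)$ of $k[\Delta]$ is the list of cardinalities of the facets. Let $\lambda_i$ be the number of facets with $d_i$ vertices.

By Remark \ref{chains}(iii), a system of parameters is good if and only if each $x_j$ restricts to zero on all facets with fewer than $j$ vertices. For a homogeneous good system we have $e(x_1,\ldots,x_{d_i};D_i)=\lambda_i\prod_{j\leq d_i}\deg x_j$; see the proof of \cite[Proposition 4.1]{cc}. That proposition is the case $\un n=(2,\ldots,2)$ of statement (i) below.

\begin{theorem}\label{sr}
Fix a field $k$, a type $(d_1,\ldots,d_t)$ and positive integers $\un n$. The following are equivalent.
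\begin{itemize}
\item[i)] For every $\Delta$ of this type and every homogeneous good system of parameters $\un x$, the ring $k[\Delta]$ is sequentially Cohen-Macaulay if and only if
$$\ell\big(k[\Delta]/\un x(\un n)k[\Delta]\big)=\sum_{i=1}^t\lambda_i\prod_{j\leq d_i}n_j\deg x_j.$$
\item[ii)] Each block $B_i$ with $d_{i-1}\geq2$ contains an index $j$ with $n_j\geq2$.
\end{itemize}
\end{theorem}
\begin{proof}
$(ii\Rightarrow i)$. If $t=1$ or $d_1\geq2$, this is Theorem \ref{exponents}(i). Let $t\geq2$ and $d_1=1$. Write $R$ for the localized ring, and put $\un y=\un x(\un n)$ and $\ov R=R/D_1$. The ideal $D_1$ is generated by the isolated vertices and is Cohen-Macaulay. We have $\fm=D_1\oplus\fb$, where $\fb=\Ann D_1$ contains $y_2,\ldots,y_d$.

Suppose $\sum r_jy_j\in D_1$. Then $r_1\in\fm$, because $\un y$ is a system of parameters of $\ov R$. Taking components in $D_1\oplus\fb$, we get $\sum r_jy_j\in y_1D_1$. Thus $D_1\cap\un yR=y_1D_1$, and $I_{\D,R}(\un y)=I_{\D,\ov R}(\un y)$. The system $\un x$ is good for $\ov R$, whose blocks are $B_1\cup B_2,B_3,\ldots,B_t$. Moreover $R$ is sequentially Cohen-Macaulay if and only if $\ov R$ is. Now apply Theorem \ref{exponents}(i) to $\ov R$.

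$(i\Rightarrow ii)$. Suppose that $s=d_i\geq2$, $s'=d_{i+1}$, and $n_j=1$ for all $j\in B_{i+1}$. Let $\Delta$ have the facets
$$\{v_1,\ldots,v_d\},\qquad\{w_l,v_2,\ldots,v_{d_l}\}\quad(1\leq l<t),$$
$$\{u_1,u_2,v_3,\ldots,v_{s'}\},\qquad\{u_1,v_2,\ldots,v_s\}.$$
Put $x_1=v_1+u_1+\sum_lw_l$, $x_2=v_2+u_2$, and $x_j=v_j$ for $j\geq3$. On a facet with $m$ vertices, $x_1,\ldots,x_m$ restrict to the variables and the other $x_j$ restrict to zero. So $\un x$ is a good system of parameters.

Let $A=k[\un x]$ and $A_l=A/(x_j:j>d_l)$. The ideal $L=(u_1,u_2)$ is killed by the $x_j$ with $j>s'$. It is generated by $u_1,u_2$ as an $A$-module: $Au_2$ is the whole ideal $(u_2)$, and on $L/(u_2)$ the elements $x_1,x_2,x_3,\ldots$ act as $u_1,v_2,v_3,\ldots$. The quotient $k[\Delta]/L$ has a filtration with factors $A_1,\ldots,A_t$, given by the ideals $(w_l)$ and the first facet. Therefore
$$\ell\big(k[\Delta]/\un x(\un n)k[\Delta]\big)\leq\sum_{l=1}^tn_1\cdots n_{d_l}+2n_1\cdots n_{s'}.$$
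Since $n_1\cdots n_{s'}=n_1\cdots n_s$, the right side is the sum in (i). Equality holds because $I_{\D,k[\Delta]}\geq0$.

Now let $\Gamma$ be the subcomplex generated by the faces with $s'$ vertices. The link of $\{v_3,\ldots,v_{s'}\}$ in $\Gamma$ is a graph which contains the edge $\{v_1,v_2\}$ and has the edge $\{u_1,u_2\}$ as a connected component. So $\Gamma$ is not Cohen-Macaulay, by Reisner's criterion. By Duval \cite[Theorem 3.3]{du}, all pure skeleta of a sequentially Cohen-Macaulay complex are Cohen-Macaulay. Hence $k[\Delta]$ is not sequentially Cohen-Macaulay, and (i) fails.
\end{proof}

\begin{example}
Let $\Delta$ have the facets $\{v_1,v_2,v_3\}$, $\{u_1,u_2,v_3\}$ and $\{u_1,v_2\}$, and let $\un x=(v_1+u_1,\,v_2+u_2,\,v_3)$. The ring $k[\Delta]/(v_3)$ belongs to a path with three edges, so it is Cohen-Macaulay of multiplicity $3$. Hence $I_{\D,k[\Delta]}(x_1^{n_1},x_2^{n_2},x_3)=0$ for all $n_1,n_2$. But the two triangles meet in a single vertex, so $k[\Delta]$ is not sequentially Cohen-Macaulay. By Theorem \ref{sr}, this is detected by squaring $x_3$ alone.
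\end{example}

\end{document}
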